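\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=0.9cm,topsep=2pt,itemsep=0pt}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{myquestion}{Question}
\newtheorem*{question*}{Question}

\begin{document}

\begin{center}
{\LARGE \textbf{The spread of vigorous groups}} \\[22pt]
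\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.85\textwidth}
{\small \textbf{Abstract.} Donoven and Harper proved that the Higman--Thompson and Brin--Thompson groups are $\frac32$-generated. Bleak, Donoven, Harper and Hyde extended this to all finitely generated simple vigorous groups of homeomorphisms of Cantor space, and they asked whether these groups have infinite uniform spread. We prove that they do. More generally, a finitely generated vigorous group has infinite uniform spread if and only if all of its proper quotients are cyclic. This follows from an exact formula for the spread of every conjugacy class, in terms of the shortest and longest orbits of its elements. Another consequence is that in a finitely generated simple vigorous group, any two nontrivial elements that are not both involutions have conjugates that generate the group.\par}
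\end{minipage}
\end{center}

\section{Introduction}

Call $y \in G$ a \emph{partner} of $x \in G$ if $\gen{x,y} = G$. The group $G$ is \emph{$\frac32$-generated} if each of its nontrivial elements has a partner. The \emph{spread} $s(G)$, introduced in \cite{BW}, is the supremum of the integers $k \geq 0$ such that any $k$ nontrivial elements have a common partner. For $y \in G$, we write $s(G,y)$ for the corresponding supremum when the common partner is required to be conjugate to $y$. The \emph{uniform spread} is $u(G) = \sup_{y \in G} s(G,y)$, so $u(G) \leq s(G)$.

These notions come from finite group theory. Guralnick and Kantor \cite{GK} proved that the finite simple groups are $\frac32$-generated. Settling a conjecture from \cite{BGK}, Burness, Guralnick and Harper \cite{BGH} proved that a finite group $G$ is $\frac32$-generated exactly when all of its proper quotients are cyclic, and that $s(G) \geq 2$ in this case. Cox \cite{Cox} showed that this characterisation fails for infinite $2$-generated groups.

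On the positive side, Donoven and Harper \cite{DH} proved that the Higman--Thompson groups $V_n$ and $V_n'$ and the Brin--Thompson groups $mV$ are $\frac32$-generated. There are related results for Thompson's groups $T$ and $F$ in \cite{BHS, Golan}. The groups in \cite{DH} belong to a large class introduced by Bleak, Elliott and Hyde \cite{BEH}. Let $\C$ be Cantor space. A group $G \leq \Homeo(\C)$ is \emph{vigorous} if, whenever $X$ and $Y$ are nonempty proper clopen subsets of a clopen set $U \subseteq \C$, some element of $G$ maps $X$ into $Y$ and fixes $\C \setminus U$ pointwise.

The strongest previous result is due to Bleak, Donoven, Harper and Hyde \cite[Theorem~11]{BDHH}: every finitely generated simple vigorous group $G$ has an element $y$ of order $30$ with $s(G,y) \geq 1$. They ask the following \cite[Question~13]{BDHH}.

\begin{question*}
Does every finitely generated simple vigorous group have infinite uniform spread?
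\end{question*}

Even the bound $s(V) \geq 2$ for Thompson's group $V = V_2$ is left open there, although \cite[Theorem~14]{BDHH} gives a common partner for one particular pair of transpositions. We answer the question affirmatively. Simplicity is not needed, and we obtain a full analogue of the characterisation in \cite{BGH}.

\begin{mytheorem}\label{thm:spread}
For a vigorous group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is $\frac32$-generated
\item $G$ is finitely generated and every proper quotient of $G$ is cyclic
\item $u(G) = \infty$.
\end{enumerate}
In particular, $V_n$, $V_n'$ and $mV$ have infinite uniform spread for all $n \geq 2$ and $m \geq 1$.
\end{mytheorem}

We deduce this from a theorem that determines $s(G,y)$ for every element $y$. A vigorous group $G$ has a least nontrivial normal subgroup $N$, its \emph{monolith} (see Lemma~\ref{lem:monolith}). If $y = 1$ or $\gen{N,y} \neq G$, then $s(G,y) = 0$. In all other cases the answer depends only on
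\[
\lambda(y) = \inf_{z \in \C} |z\gen{y}| \quad \text{and} \quad \Lambda(y) = \sup_{z \in \C} |z\gen{y}|,
\]
the extremes of the orbit lengths of $y$, which may be infinite.

\begin{mytheorem}\label{thm:class}
Let $G$ be a finitely generated vigorous group with monolith $N$. Let $y \in G$ be nontrivial with $G = \gen{N,y}$. Then
\[
s(G,y) = \min\{ \lambda(y), \, \Lambda(y) - 2 \}.
\]
\end{mytheorem}

For instance, if all orbits of $y \in V$ have length $n \geq 2$, then $s(V,y) = n-2$. As another example, Theorems~\ref{thm:spread} and~\ref{thm:class} apply to $G = \gen{V,y}$ for an arbitrary nontrivial $y \in \Homeo(\C)$, because $V$ lies in the monolith of $G$. Thus $u(G) = \infty$, and if $y$ has no finite orbit, then the single class $y^G$ supplies a common partner for every finite set of nontrivial elements.

Since $\Lambda(y) \geq 3$ whenever $y^2 \neq 1$, Theorem~\ref{thm:class} has the following immediate consequence.

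\begin{mycorollary}\label{cor:pairs}
Let $G$ be a finitely generated simple vigorous group. If $x,y \in G$ are nontrivial and are not both involutions, then $G = \gen{x,y^g}$ for some $g \in G$.
\end{mycorollary}

This strengthens \cite[Theorem~1]{BDHH}, where the orders of the two generators are prescribed, rather than their conjugacy classes.

The substance of Theorem~\ref{thm:class} is the lower bound. The upper bound is elementary and we claim no priority for it; see \cite[Section~4]{BDHH} for further discussion of uniform spread and a finer form of the question above.

As in \cite{BEH, DH}, we prove that a subgroup is the whole group by showing that it contains all elements of $N$ supported in certain clopen sets. In \cite{DH}, the partner is a product of commuting elements of coprime orders, so its powers provide elements of small support. This is not available for an arbitrary $y$. Instead, we keep $y$ fixed and simultaneously conjugate the given elements $x_1,\dots,x_k$ into good position with respect to the orbits of $y$. Certain words in $x_i$ and $y$ then act on a clopen set $P_i$ as a copy of $N$, and two further words compress two complementary parts of $\C$ into $P_i$. These two facts together force generation.

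Section~\ref{s:prelims} contains the background that we need, with proofs. Section~\ref{s:generators} gives a generation criterion and the result on simultaneous conjugation. We prove Theorems~\ref{thm:spread} and~\ref{thm:class} in Section~\ref{s:proofs} and raise two questions in Section~\ref{s:questions}.

\section{Preliminaries} \label{s:prelims}

Maps act on the right, $x^y = y^{-1}xy$ and $[x,y] = x^{-1}y^{-1}xy$. For $H \leq \Homeo(\C)$ and a clopen set $U$, let $H_U$ be the subgroup of elements of $H$ that are \emph{supported in} $U$, that is, fix $\C \setminus U$ pointwise. For the rest of the paper, $G$ is a vigorous group.

\subsection{The monolith}

For $H \leq \Homeo(\C)$, let $H^*$ be the normal subgroup of $H$ generated by the groups $[H_U,H_U]$ with $U \subsetneq \C$ clopen. Put $N = G^*$. The next lemma shows that $N$ is the monolith of $G$. The arguments are standard; compare \cite[Section~4 and Lemma~5.2]{BEH}.

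\begin{lemma} \label{lem:monolith} \quad
\begin{enumerate}
\item The group $N$ is vigorous.
\item Every nontrivial subgroup of $\Homeo(\C)$ that is normalised by $N$ contains $N$.
\item If $U$ and $W$ are clopen sets with $U \cup W = \C$ and $U \cap W \neq \emptyset$, then $N = \gen{N_U,N_W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $X$ and $Y$ be nonempty proper clopen subsets of a clopen set $U$. Choose clopen sets $U_0$ and $U_1$ with $X \subsetneq U_0 \subsetneq U_1 \subsetneq U$ and $U_0 \cap Y \neq \emptyset$. There exist $g \in G_{U_0}$ with $Xg \subseteq Y$ and $h \in G_{U_1}$ with $U_0h \cap U_0 = \emptyset$. Then $[h,g] = (g^{-1})^h g$ lies in $N_U$ and agrees with $g$ on $X$.

For (ii), suppose that $1 \neq M \leq \Homeo(\C)$ is normalised by a vigorous group $H$. Choose $w \in M$ and a nonempty clopen set $U$ with $Uw \cap U = \emptyset$. For $g,h \in H_U$, the element $(g^{-1})^w$ commutes with $g$ and $h$, so $[g,h] = [[w,g],h] \in M$. Every proper clopen set is mapped into $U$ by an element of $H$, so $H^* \leq M$. By (i), applied twice, $N^*$ is nontrivial, and it is normal in $G$. Taking $H = G$ and $M = N^*$ gives $N^* = N$. Taking $H = N$ now gives (ii).

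For (iii), we may assume that $U, W \neq \C$. The groups $N_Y$ with $Y \subsetneq \C$ clopen generate $N$. Fix such a set $Y$; by symmetry, assume that $W \setminus Y \neq \emptyset$. Since $\C \setminus U \subsetneq W$, some $h \in N_W$ maps $\C \setminus U$ into $W \setminus Y$. Then $Y \subseteq Uh$, so $N_Y \leq (N_U)^h$.
\end{proof}

\subsection{Local maps}

Let $g \in G$. A \emph{local map of type $g$} is a homeomorphism $f \colon D \to E$ between clopen subsets of $\C$ such that each point of $D$ has a neighbourhood on which $f$ agrees with an element of the coset $Ng$. As $N$ is normal, types multiply under composition, and $f^{-1}$ has type $g^{-1}$. (A local map may have types in several cosets.)

\begin{lemma} \label{lem:embed}
Let $g \in G$, and let $D$ and $U$ be nonempty clopen sets. Then there is a local map of type $g$ from $D$ onto a proper subset of $U$.
\end{lemma}

\begin{proof}
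Split $Dg$ into two nonempty clopen sets. Use elements of $N$ to map them into disjoint clopen subsets of $U$ that do not cover $U$.
\end{proof}

The next lemma is a version of the fact that simple vigorous groups are approximately full \cite[Theorem~4.18]{BEH}.

\begin{lemma} \label{lem:extend}
Let $D$ and $E$ be nonempty proper clopen subsets of a clopen set $U$. Then every local map $f \colon D \to E$ of type $1$ extends to an element of $N_U$.
\end{lemma}

\begin{proof}
We start with an observation.
\begin{itemize}
\item[$(*)$] \emph{Let $X$ and $Y$ be clopen and let $g \in N_Y$. Put $Z = X \cup Xg$ and suppose that $Y \cup Z \neq \C$. Then for any clopen set $W \supsetneq Z$, some element of $N_W$ agrees with $g$ on $X$.}
\end{itemize}
Indeed, some $h \in N_{\C \setminus Z}$ maps $Y \setminus Z$ into $W \setminus Z$, and $g^h$ is as required.

Next let $g \in N$ and $z \in \C$. Write $g = g_1 \cdots g_r$ with $g_t \in N_{Y_t}$ and $Y_t \subsetneq \C$ clopen. Choose a clopen set $Y \subsetneq \C$ containing the points $zg_1 \cdots g_t$ for $0 \leq t \leq r$. If $X$ is a small enough clopen neighbourhood of $z$, then the sets $X_t = Xg_1 \cdots g_t$ satisfy $X_{t-1} \cup X_t \subsetneq Y$ and $Y_t \cup X_{t-1} \cup X_t \neq \C$. Applying $(*)$ to each $g_t$, we see that $g$ agrees on $X$ with an element of $N_Y$. Since $X \cup Xg \subseteq Y \neq \C$, the conclusion of $(*)$ holds for $g$ on every clopen subset of $X$.

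Now assume that $D \cap E = \emptyset$ and $D \cup E \neq U$. By compactness and the previous paragraph, there is a finite clopen partition $D = \bigsqcup_t D_t$ such that the conclusion of $(*)$ holds for $f$ on each $D_t$. Choose disjoint nonempty clopen sets $W_t \subseteq U \setminus (D \cup E)$, and extend $f|_{D_t}$ to an element of $N$ supported in $D_t \cup D_tf \cup W_t$. These elements have disjoint supports, and their product extends $f$.

In general, choose $g,h \in N_U$ such that $Dg$ and $Eh$ are disjoint and do not cover $U$. Then $g^{-1}fh$ extends to some $a \in N_U$, and $gah^{-1}$ extends $f$.
\end{proof}

\begin{lemma} \label{lem:involution}
For every nonempty clopen set $U$, the group $N_U$ contains an involution.
\end{lemma}

\begin{proof}
Choose disjoint nonempty clopen subsets $X_1,\dots,X_4,Y,Z$ of $U$ with local maps $\C \to X_t$ of type $1$. These identifications give an action of $S_4$ on $X = \bigcup_t X_t$ by local maps of type $1$. Extend $(1 \ 2)$ to $g \in N_{X \cup Y}$ and $(1 \ 3)(2 \ 4)$ to $h \in N_{X \cup Z}$. Then $[g,h]$ is supported in $X$, where it acts as $(1 \ 2)(3 \ 4)$.
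\end{proof}

\subsection{Markers}

By a \emph{$y$-orbit} we mean an orbit of $\gen{y}$. We need the following variant of Krieger's marker lemma \cite{Krieger}.

\begin{lemma} \label{lem:marker}
Let $y \in \Homeo(\C)$, let $k$ be an integer with $1 \leq k \leq \lambda(y)$ and let $\Omega$ be clopen. Then there is a clopen set $Z$, possibly empty, such that $\Omega, Z, Zy, \dots, Zy^{k-1}$ are pairwise disjoint and $\Omega \cup Z$ meets every $y$-orbit.
\end{lemma}

\begin{proof}
Cover $\C$ by clopen sets $W_1,\dots,W_\ell$ such that $W_t, W_ty, \dots, W_ty^{k-1}$ are pairwise disjoint for each $t$. Put $\Omega_0 = \Omega$ and define
\[
Z_t = \{ z \in W_t \mid \text{$zy^r \notin \Omega_{t-1}$ for $0 \leq r < k$} \}, \qquad \Omega_t = \Omega_{t-1} \cup \bigcup_{0 \leq r < k} Z_ty^r.
\]
The orbit of every point of $W_t$ meets $\Omega_t$, so we may take $Z = \bigcup_t Z_t$.
\end{proof}

\section{Generating Sets} \label{s:generators}

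\subsection{A criterion for generation}

The point of the following criterion is that it does not require us to exhibit any element of small support.

\begin{proposition} \label{prop:criterion}
Let $H \leq G$ and let $\theta \colon \C \to P$ be a local map of type $1$. Suppose that
\begin{enumerate}
\item for every $g \in N$, some element of $H$ agrees with $\theta^{-1}g\theta$ on $P$
\item there are a clopen partition $\C = K_1 \sqcup K_2$ and $h_1,h_2 \in H$ with $K_1h_1 \subsetneq P$ and $K_2h_2 \subsetneq P$.
\end{enumerate}
Then $N \leq H$.
\end{proposition}

\begin{proof}
Some nontrivial element of $N$ fixes the proper clopen set $K_1h_1\theta^{-1}$ pointwise. By (i), there is a nontrivial $w \in H$ that fixes $K_1h_1$ pointwise. The conjugate of $w$ by $h_1^{-1}h_2$ is supported in $K_2h_2$, so $H_P \neq 1$. Therefore $M = \{ \theta h \theta^{-1} \mid h \in H_P \}$ is a nontrivial subgroup of $\Homeo(\C)$. By (i) it is normalised by $N$, so $N \leq M$ by Lemma~\ref{lem:monolith}(ii).

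Let $U \subsetneq P$ be nonempty and clopen. By Lemma~\ref{lem:extend}, $\theta^{-1}|_U$ extends to some $a \in N$. If $g \in N_U$, then $\theta g \theta^{-1} = g^a \in M$, so $g \in H_P$. Hence $N_U \leq H$.

For $t \in \{1,2\}$, choose a clopen set $W_t$ with $K_th_t \subsetneq W_th_t \subsetneq P$. Then $N_{W_t} \leq H$ by the previous paragraph. The sets $W_1$ and $W_2$ intersect and cover $\C$, so $N \leq H$ by Lemma~\ref{lem:monolith}(iii).
\end{proof}

\subsection{Simultaneous conjugation}

Given elements $x_1,\dots,x_k$ may satisfy relations, so we cannot prescribe the actions of their simultaneous conjugates independently. However, outside a chosen region we can restrict these actions to a few possibilities.

\begin{proposition} \label{prop:position}
Let $x_1,\dots,x_k \in G$ be nontrivial. Let
\begin{equation} \label{eq:partition}
\C = \bigsqcup_{j=1}^{k} \, (A_j \sqcup B_j \sqcup P_j \sqcup R_j \sqcup D_j \sqcup E_j)
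\end{equation}
be a partition into nonempty clopen sets, and let $f_j \colon D_j \to E_j$ be a local map of type $x_j$. Write $S_j = B_j \cup R_j \cup D_j$. Then there exists $a \in N$ such that, for each $i$, the element $x = x_i^a$ has the following properties for some set $J \subseteq \{1,\dots,k\}$ containing $i$:
\begin{enumerate}
\item $x$ agrees with $f_i$ on $D_i$
\item if $j \notin J$, then $x$ fixes $S_j$ pointwise
\item if $j \in J$, then $B_jx \subseteq A_j$ and $R_jx \subsetneq P_j$, and either $D_jx \subseteq A_j$ or $x$ agrees with $f_j$ on $D_j$
\item for every $j$, either $x$ fixes $E_j$ pointwise, or $E_jx \subseteq A_j$, or $x$ agrees with $f_j^{-1}$ on $E_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma = \{ 1, x_i, x_jx_i \mid 1 \leq i,j \leq k \}$. For $g,h \in \Gamma$, the closed set $\{ z \mid zg = zh \}$ has nowhere dense boundary. Choose points $p_1,\dots,p_k$ in turn, outside all of these boundaries, such that $p_jx_j \neq p_j$ and the finite sets $p_j\Gamma$ are pairwise disjoint. For small enough clopen neighbourhoods $U_j$ of the points $p_j$, the sets $U_jg$ with $g \in \Gamma$ do not cover $\C$, and
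\[
U_jg \cap U_{j'}h = \emptyset \quad \text{unless $j = j'$ and $g$ agrees with $h$ on $U_j$} \qquad (g,h \in \Gamma).
\]
Choose $\Gamma_j \subseteq \Gamma$, with $1,x_j \in \Gamma_j$, such that each element of $\Gamma$ agrees on $U_j$ with exactly one element of $\Gamma_j$.

By Lemma~\ref{lem:embed}, there is a local map $c_j$ of type $1$ from $S_j$ onto a subset of $U_j$. The sets $B_jc_jg$, $R_jc_jg$ and $D_jc_jg$, for $1 \leq j \leq k$ and $g \in \Gamma_j$, are pairwise disjoint. Define a local map $b$ of type $1$ on their union as follows, using Lemma~\ref{lem:embed} for the last two items:
\begin{itemize}
\item $b$ maps $S_jc_j$ onto $S_j$ by $c_j^{-1}$
\item $b$ maps $D_jc_jx_j$ onto $E_j$ by $x_j^{-1}c_j^{-1}f_j$
\item $b$ maps the union of the sets $R_jc_jg$ with $g \in \Gamma_j \setminus \{1\}$ onto a proper subset of $P_j$
\item $b$ maps the union of the remaining sets with index $j$ onto a proper subset of $A_j$.
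\end{itemize}
Neither the domain nor the image of $b$ is $\C$, so $b$ extends to some $a \in N$ by Lemma~\ref{lem:extend}.

Fix $i$, and let $J$ be the set of $j$ such that $x_i$ does not fix $U_j$ pointwise. Then $i \in J$. On $S_j$, the element $x_i^a$ agrees with $c_jx_ib$, which gives (i)--(iii). On $E_j$, it agrees with $f_j^{-1}c_jx_jx_ib$. This map is the identity if $x_jx_i$ agrees with $x_j$ on $U_j$, it is $f_j^{-1}$ if $x_jx_i$ agrees with $1$ on $U_j$, and otherwise its image lies in $A_j$. This gives (iv).
\end{proof}

\section{Proofs} \label{s:proofs}

Before proving the main theorems, we illustrate how Proposition~\ref{prop:position} will be used.

\begin{example}
Let $k = 1$ and omit subscripts. Suppose that the partition \eqref{eq:partition} is placed so that $Ay \subseteq B$ and $(A \cup P)y^{-1} \subseteq R$. We know nothing about the action of $x$ on $A \cup P$, but we do know that
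\[
Ayx \subseteq A, \qquad Py^{-1}x \subseteq P, \qquad Ay^{-1}x \subsetneq P.
\]
Thus $A$ is a trap for $yx$ and $P$ is a trap for $y^{-1}x$, and the contents of the first trap can be moved into the second. We will arrange that every point can be driven into one of the traps without $x$ ever being applied to a point of $A \cup P$. The choice of trap gives the partition in Proposition~\ref{prop:criterion}(ii). Here the first trap occupies three translates $Ay^{-1}$, $A$, $Ay$. For general $k$ it needs $k+2$ translates, which matches the term $\Lambda(y)-2$ in Theorem~\ref{thm:class}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We begin with the upper bound. Since $y \neq 1$, we have $\Lambda(y) \geq 2$. It therefore suffices to prove that $\lambda(y) \geq k$ and $\Lambda(y) \geq k+2$ for each integer $k$ with $1 \leq k \leq s(G,y)$.

By Lemma~\ref{lem:involution}, there are involutions $x_1,\dots,x_k \in G$ with disjoint supports. After conjugating $y$, we may assume that $\gen{x_i,y} = G$ for all $i$. As $G$ has no finite orbit, each finite $y$-orbit meets the support of every $x_i$. Hence $\lambda(y) \geq k$.

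Suppose that $\Lambda(y) \leq k+1$. Then $x_1$ moves at most two points of each $y$-orbit. Consider the graph whose vertices are the $y$-orbits and whose edges are the $2$-cycles of $x_1$. Every vertex has degree at most two, so a point has at most $(k+1)(2r+1)$ images under the words of length at most $r$ in $x_1$ and $y^{\pm 1}$. On the other hand, take a nonempty proper clopen set $U$ and $g_0,g_1 \in G$ such that $Ug_0$ and $Ug_1$ are disjoint subsets of $U$. A point of $U$ has $2^r$ distinct images under the positive words of length $r$ in $g_0$ and $g_1$. Since $g_0,g_1 \in \gen{x_1,y}$, this is a contradiction for large $r$. Hence $\Lambda(y) \geq k+2$.

We turn to the lower bound. Let $k \geq 1$ be an integer with $\lambda(y) \geq k$ and $\Lambda(y) \geq k+2$, and let $x_1,\dots,x_k \in G$ be arbitrary nontrivial elements. We will find $a \in N$ such that $\gen{x_i^a,y} = G$ for all $i$. Then $y^{a^{-1}}$ is a common partner of $x_1,\dots,x_k$.

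Replacing $x_j$ by its inverse if necessary, we may assume that $x_j \in Ny^{e_j}$ with $e_j \geq 0$. The coset $Ny^{-e_j-4}$ generates $\gen{N,y^{e_j+4}}$. This group has finite index in $G$, so it is finitely generated. Hence there are $d \geq 1$ and elements $g_{j,t}$ such that
\begin{equation} \label{eq:generators}
g_{j,1},\dots,g_{j,d} \in Ny^{-e_j-4} \quad \text{and} \quad N \leq \gen{g_{j,1},\dots,g_{j,d}} \qquad (1 \leq j \leq k).
\end{equation}

\medskip
\noindent\textbf{Step 1. The partition}\nopagebreak

Define an interval of integers
\[
I = \begin{cases}
\{ 2-\Lambda(y), \dots, 0, 1 \} & \text{if $y$ has finite order} \\
\{ -k, \dots, k+1 \} & \text{if $y$ has infinite order.}
\end{cases}
\]
In both cases $\{-k,\dots,1\} \subseteq I$. Some $y$-orbit has at least $|I|$ points, because $\Lambda(y) = \infty$ if $y$ has infinite order. So there is a nonempty clopen set $W$ such that the sets $Wy^r$ with $r \in I$ are pairwise disjoint. For a clopen set $Q \subseteq W$, the \emph{tower over $Q$} consists of the sets $Qy^r$ with $r \in I$, and $Qy^r$ is its \emph{level $r$}. If $y$ has finite order, then every point of $W$ has orbit length exactly $\Lambda(y)$, so $y$ maps the top level of each tower onto its bottom level.

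By Lemma~\ref{lem:embed}, we may choose pairwise disjoint nonempty clopen subsets $A_j$ and $Q_{j,s}$ of $W$, for $1 \leq j \leq k$ and $0 \leq s \leq 4d+1$, together with local maps
\[
\theta_{j,s} \colon \C \to Q_{j,s} \quad \text{of type $y^{s(e_j+2)}$}.
\]
Put $P_j = Q_{j,0}$. We distribute the rest of $\C$ among sets $B_j$, $R_j$, $D_j$ and $E_j$ by three rules.

\begin{enumerate}[label=(\alph*)]
\item In the tower over $A_j$, put level $1$ in $B_j$, and put level $-r$ in $R_r$ for $1 \leq r \leq k$. If $y$ has infinite order, then also put level $r+1$ in $R_r$ for $1 \leq r \leq k$. Put any other nonzero level in $R_1$.

\item In the tower over $Q_{j,s}$, assign levels $-1$, $0$ and $1$ as follows.
\[
\begin{array}{l|ccc}
 & \text{level $-1$} & \text{level $0$} & \text{level $1$} \\ \hline
s = 0                 & R_j & P_j & D_j \\
s = 1, 3, \dots, 4d-1 & E_j & B_j & D_j \\
s = 2, 6, \dots, 4d-2 & E_j & D_j & D_j \\
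s = 4, 8, \dots, 4d   & E_j & E_j & D_j \\
s = 4d+1              & E_j & B_j & B_j
\end{array}
\]
Put one of the $k-1$ levels $-2,\dots,-k$ in each set $B_r$ with $r \neq j$. Put any other level in $B_j$.

\item Let $\Omega$ be the union of all the towers in (a) and (b), and let $Z$ be given by Lemma~\ref{lem:marker}. Put $Zy^{r-1}$ in $B_r$ for $1 \leq r \leq k$. Put all remaining points in $B_1$.
\end{enumerate}

This defines a partition of the form \eqref{eq:partition}. For every $i$, each of our towers has a level contained in $S_i = B_i \cup R_i \cup D_i$. Together with (c), this shows that
\begin{equation} \label{eq:meets}
\text{$S_i$ meets every $y$-orbit} \qquad (1 \leq i \leq k).
\end{equation}

Define $f_j \colon D_j \to E_j$ to be the union of the maps
\begin{align}
y^{-1}\theta_{j,s}^{-1}\theta_{j,s+1}y^{-1} &\colon Q_{j,s}y \to Q_{j,s+1}y^{-1} && (0 \leq s \leq 4d) \label{eq:spine} \\
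\theta_{j,4t-2}^{-1}\,g_{j,t}\,\theta_{j,4t} &\colon Q_{j,4t-2} \to Q_{j,4t} && (1 \leq t \leq d). \label{eq:chord}
\end{align}
All of these have type $y^{e_j}$, since $(e_j+2)-2 = 2(e_j+2) - (e_j+4) = e_j$. Thus $f_j$ has type $x_j$.

Let $a \in N$ be given by Proposition~\ref{prop:position}. For the rest of the proof, fix $i$, write $x = x_i^a$ and $H = \gen{x,y}$, and let $J$ be as in that proposition. We will verify the hypotheses of Proposition~\ref{prop:criterion} for the map $\theta = \theta_{i,0} \colon \C \to P_i$, which has type $1$.

\medskip
\noindent\textbf{Step 2. A copy of $N$ on $P_i$}\nopagebreak

Recall that $x$ agrees with $f_i$ on $D_i$. By \eqref{eq:spine}, the element $\sigma = yxy$ maps $z\theta_{i,s}$ to $z\theta_{i,s+1}$ for all $z \in \C$ and $0 \leq s \leq 4d$. By \eqref{eq:chord}, it follows that
\[
(z\theta)\,\sigma^{4t-2}x\sigma^{-4t} = (zg_{i,t})\theta \qquad (z \in \C, \ 1 \leq t \leq d).
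\]
The elements $g \in G$ for which $\theta^{-1}g\theta$ extends to an element of $H$ form a subgroup. This subgroup contains every $g_{i,t}$, so it contains $N$ by \eqref{eq:generators}. This is hypothesis~(i) of Proposition~\ref{prop:criterion}.

\medskip
\noindent\textbf{Step 3. The sets $K_1$ and $K_2$}\nopagebreak

Write $B = \bigcup_j B_j$ and $R = \bigcup_j R_j$, and put
\[
A_J = \bigcup_{j \in J} A_j, \qquad P_J = \bigcup_{j \in J} P_j, \qquad \Phi = \bigcup_{j=1}^{k} (A_j \cup P_j), \qquad \Sigma = \Phi \cup \{ z \in \C \mid zx \neq z \}.
\]
By Proposition~\ref{prop:position}, $\Sigma$ is a union of parts of \eqref{eq:partition}, so it is clopen, and it contains $S_j$ for all $j \in J$. By \eqref{eq:meets} and compactness, finitely many sets $\Sigma y^r$ cover $\C$. Therefore, for $z \in \C$ we may define $z^+$ to be the first of the points $zy, zy^2, \dots$ that lies in $\Sigma$, and $z^-$ to be the first of the points $zy^{-1}, zy^{-2}, \dots$ that lies in $\Sigma$. Since $x$ fixes every point outside $\Sigma$,
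\begin{equation} \label{eq:words}
z^+x \in \{ z(yx)^r \mid r \geq 1 \} \quad \text{and} \quad z^-x \in \{ z(y^{-1}x)^r \mid r \geq 1 \}.
\end{equation}
The map $z \mapsto z^+$ is continuous, so we have a clopen partition of $\C$ into
\[
K_1 = \{ z \mid z^+ \notin \Phi \} \quad \text{and} \quad K_2 = \{ z \mid z^+ \in \Phi \}.
\]

In each tower over a set $A_j$ or $P_j$, the levels $-1,\dots,-k$ lie in $B \cup R$, and one of them lies in $S_i \subseteq \Sigma$. For $A_j$, these levels all lie in $R$. Hence
\begin{equation} \label{eq:below}
\text{$z^- \in B \cup R$ for all $z \in \Phi$, \quad and \quad $z^- \in R$ for all $z \in A_J$.}
\end{equation}
If $z \in \Sigma$, then $(z^+)^- = z$. So \eqref{eq:below} implies that $\Sigma \setminus (B \cup R) \subseteq K_1$. In particular, $\Phi \subseteq K_1$.

\medskip
\noindent\textbf{Step 4. Compressing $K_1$}\nopagebreak

For $z \in K_1$, define $z\rho = z^+x$. By Proposition~\ref{prop:position}, the move from $z$ to $z\rho$ is of one of two kinds:
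\begin{itemize}
\item a \emph{landing}, where $z\rho \in A_1 \cup \dots \cup A_k \cup P_J$
\item a \emph{crossing of index $j$}, where $z^+ \in D_j \cup E_j$ and $z\rho = z^+f_j^{\pm 1}$.
\end{itemize}
In both cases $z\rho \in \Sigma \setminus (B \cup R) \subseteq K_1$, so $\rho$ can be iterated.

\smallskip
\noindent\textbf{Claim.} For every $z \in K_1$, there exists $t \geq 1$ such that $z\rho^t \in A_J$.

\smallskip
\noindent\textit{Proof of Claim.} We first show that a landing occurs. Suppose instead that every move is a crossing, and let $j$ be the index of the first. Then $x$ agrees with $f_j$ on $D_j$ or with $f_j^{-1}$ on $E_j$. In either case $x$ moves every point of $D_j \cup E_j$, so $j \in J$. Consequently, levels $-1$, $0$ and $1$ of every tower over a set $Q_{j,s}$ lie in $\Sigma$. Write $(s,r)$ for level $r$ of the tower over $Q_{j,s}$, and consider a point $w = z\rho^t$ that lies in $D_j \cup E_j$.
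\begin{itemize}
\item If $w$ is in $(s,-1)$ with $s$ odd, then $w^+ \in B_j$ and the next move is a landing. So this is impossible.
\item If $w$ is in $(s,0)$, then $s$ is even and $w\rho$ is in $(s+1,-1)$. This is impossible by the first case.
\item If $w$ is in $(s,-1)$ with $s$ even, then $w\rho$ is in $(s \pm 2,0)$. This is impossible by the second case.
\item Let $w$ be in $(s,1)$. If $y$ has infinite order, then $w^+ = wy \in B_j$. If $y$ has finite order, then $w^+$ lies in $B$ or in $(s,-1)$. Since there is no landing and $(0,-1)$ lies in $R_j$, we conclude that $s > 0$ and $w\rho$ is in $(s-1,1)$.
\end{itemize}
Thus, from $z\rho$ onwards, the last case always occurs and $s$ decreases at every move, which is absurd.

It remains to follow a point $w$ that is reached by a landing and is not in $A_J$. First let $w \in P_j$ with $j \in J$. Then $w^+ = wy \in D_j$, so $w\rho$ lies in $A_j$ or in $Q_{j,1}y^{-1}$. In the latter case $(w\rho)^+ \in Q_{j,1} \subseteq B_j$, so $w\rho^2 \in A_j$.

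Now let $w \in A_j$ with $j \notin J$. Then $wy \in B_j$ is not in $\Sigma$. By rule (a), the points $wy^2, wy^3, \dots$ remain in $R$ at least until they reach $R_i$, whether the order of $y$ is finite or infinite. Hence $w^+ \in R$, so $w\rho \in P_J$ and the previous paragraph applies. This proves the claim.

\smallskip
For $j \in J$, we have $A_jyx \subseteq B_jx \subseteq A_j$. So the open sets $A_J(yx)^{-r}$ increase with $r$, and they cover $K_1$ by the claim and \eqref{eq:words}. By compactness, $K_1(yx)^p \subseteq A_J$ for some $p$. By rule (a), $A_Jy^{-i}x \subseteq R_ix \subsetneq P_i$. Therefore
\[
K_1h_1 \subsetneq P_i \quad \text{where} \quad h_1 = (yx)^py^{-i}x \in H.
\]

\medskip
\noindent\textbf{Step 5. Compressing $K_2$}\nopagebreak

Let $z \in K_2$. No point strictly between $z$ and $z^+$ in the sequence $z, zy, zy^2, \dots$ lies in $\Sigma$, so $(zy)^- = (z^+)^-$. By \eqref{eq:below}, this point lies in $\Sigma \cap (B \cup R)$. Hence $w = (zy)^-x$ lies in $A_J \cup P_J$. If $w \in A_J$, then $w^- \in R$ by \eqref{eq:below}, so $w^-x \in P_J$. In either case, \eqref{eq:words} shows that $zy(y^{-1}x)^r \in P_J$ for some $r \geq 1$.

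For $j \in J$, we have $P_jy^{-1}x \subseteq R_jx \subseteq P_j$. By compactness as before, there exists $q$ such that $K_2y(y^{-1}x)^q \subseteq P_J \subseteq K_1$. Therefore
\[
K_2h_2 \subsetneq P_i \quad \text{where} \quad h_2 = y(y^{-1}x)^qh_1 \in H.
\]

Proposition~\ref{prop:criterion} now gives $N \leq H$. Since $y \in H$, we conclude that $\gen{x_i^a,y} = G$. The element $a$ does not depend on $i$, so $s(G,y) \geq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Clearly (iii) implies (i). If (i) holds and $M$ is a nontrivial normal subgroup of $G$, then $G/M$ is generated by the image of a partner of any nontrivial element of $M$. So (i) implies (ii).

Assume (ii), and fix $g \in G$ with $G = \gen{N,g}$. Let $k \geq 1$, and partition $\C$ into nonempty clopen sets $X_j$ and $Y_j$ with $j \in \mathbb{Z}/k\mathbb{Z}$. By Lemma~\ref{lem:embed}, applied to $g$ and $g^{-1}$, there are local maps of type $g$ from $X_j$ onto a proper subset of $X_{j+1}$, and from a proper subset of $Y_{j+1}$ onto $Y_j$. Their union is a local map $f$ of type $g$ whose domain and image are proper subsets of $\C$. By Lemma~\ref{lem:extend}, applied to $fg^{-1}$, the map $f$ extends to an element $y \in Ng$.

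Now $X_jy \subsetneq X_{j+1}$ and $Y_jy^{-1} \subsetneq Y_{j+1}$ for all $j$. It follows that the length of every finite $y$-orbit is divisible by $k$ and that $y$ has infinite order. Thus $\lambda(y) \geq k$ and $\Lambda(y) = \infty$, so $s(G,y) \geq k$ by Theorem~\ref{thm:class}. This proves (iii).

Finally, the groups $V_n$, $V_n'$ and $mV$ are vigorous \cite{BEH} and $\frac32$-generated \cite{DH}, so they satisfy (iii).
\end{proof}

\section{Questions} \label{s:questions}

Theorem~\ref{thm:spread} settles the first four questions in \cite[Section~5]{DH} within the class of vigorous groups. A $2$-generated vigorous group whose proper quotients are cyclic is always $\frac32$-generated, and every vigorous group satisfies $s(G) = u(G) \in \{0,\infty\}$.

The fifth question there concerns \emph{total dominating sets}, which are subsets containing a partner of every nontrivial element. If each member of a finite subset of a vigorous group has a finite orbit, then a nontrivial element supported away from these orbits has no partner in that subset. This argument says nothing about elements without finite orbits.

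\begin{myquestion}
Can a vigorous group have a finite total dominating set?
\end{myquestion}

Bleak, Harper and Skipper \cite[Question~3]{BHS} ask whether Thompson's group $T$ has infinite spread. Our proof does not apply to $T$, since Proposition~\ref{prop:position} rearranges clopen sets without regard to any cyclic order. Nevertheless, Theorem~\ref{thm:class} suggests a more precise question.

\begin{myquestion}
For $y \in T$ of infinite order, is $s(T,y)$ equal to the length of a shortest orbit of $y$ on the circle?
\end{myquestion}

\end{document}
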